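# The Radio Excess from Dark Johnson Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Below 10 GHz the extragalactic radio background is several times brighter than known sources predict. Caputo *et al.* attributed the excess to dark photons from the thermally stimulated two-body decay of dark matter, and obtained $T\propto\nu^{-5/2}$. We sum the Bose enhancement of that decay to all orders and find that this power law is only the first term of an exponential. If the 22 MHz sky is not overproduced, the decay supplies less than 0.8 mK of the 50 mK seen at 3.3 GHz. We then give a mechanism whose power law survives the resummation. Inside a dark conductor, the same coupling converts the parent particle into a dark photon on slow thermal magnetic noise. Equipartition fixes the rate, and in our benchmark the runaway exponent falls from $6\times10^6$ to $0.01$. The resulting closed-form spectrum can match the observed amplitude and the mean index $-2.60$, with all radiation below 10 GHz emitted at $z\geq5$.

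---

**Introduction.—** Absolute measurements between 22 MHz and 10 GHz show an isotropic signal on top of the cosmic microwave background (CMB). Its brightness temperature is described by [1]

$$T-T_0=(24.1\pm2.1)\,{\rm K}\left(\frac{\nu}{310\,{\rm MHz}}\right)^{-2.599\pm0.036},\tag{1}$$

where $T_0$ is the CMB temperature. ARCADE 2 alone finds $50\pm7$ mK at 3.3 GHz [1]. A later analysis gives a similar slope and about 30 K at 310 MHz [2]. Known extragalactic sources contribute only $T_{\rm eg}=0.23\,{\rm K}\,(\nu/{\rm GHz})^{-2.7}$ [3], and the remainder, $T_{\rm exc}$, is too smooth to trace nearby structure [4].

Many origins have been considered [5]. They include dark matter (DM) decay to charged particles [6], quark nuggets [7], superconducting strings [8] and relic neutrino decay [9]. Building on Ref. [10], Caputo *et al.* [11] proposed that DM decays into dark photons $A'$, which later oscillate into photons. A thermal bath stimulates the decay and leads to $T_{\rm exc}\propto\nu^{-5/2}$. The proposal is attractive because it predicts the slope, and because the photons appear late enough to escape 21-cm limits.

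Acharya and Chluba [12] raised two difficulties. The emitted quanta may stimulate further decays, an effect that they traced to the finite width of the line. In addition, their spectral fits favor late emission, which is hard to reconcile with smoothness. They left open whether a consistent model exists.

In this *Letter* we show that the two-body mechanism fails for all allowed parameters, and we construct a replacement that addresses both difficulties. Several of our ingredients are known: redshift-limited exponential growth in axion decay [13], axion conversion in inhomogeneous magnetic fields [14], and the zero-frequency peak in the magnetic noise of a plasma [15]. What is new, to our knowledge, is the exclusion bound, the use of this noise to keep thermal stimulation without the runaway, and the resulting all-orders spectrum.

We treat the two-body decay first, then define the new models and derive their spectrum. Comparisons with spectral and anisotropy data follow. We use Heaviside–Lorentz units with $\hbar=c=k_B=1$, write $\omega=2\pi\nu$, and take cosmological parameters from *Planck* [16].

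**Two-body decay.—** Let a cold particle $a$, with mass $m_a$, energy density $\rho_a$ and vacuum lifetime $\tau_{\rm vac}$, emit an $A'$ of energy $\omega_{A'}$. A mode observed at frequency $\omega$ crosses the decay line at $1+z_\star=\omega_{A'}/\omega$. It later converts resonantly into a photon with probability $P$. For conversions after $z_\star$, one has $P=P_{\rm GHz}({\rm GHz}/\nu)$ [17]. Keeping the Bose factor of the emitted quanta, we find in App. A

$$T_{\rm exc}=P\,\omega\,(1+f_{\rm in}+n)\left(e^{G}-1\right),\qquad G=\frac{\pi^2\rho_a(z_\star)}{m_a\tau_{\rm vac}\,\omega_{A'}^3H(z_\star)}.\tag{2}$$

Here $f_{\rm in}$ and $n$ are the thermal occupation numbers of the $A'$ and of its partner in the decay. The exponent does not depend on the width of the line.

The spectrum of Ref. [11] follows on replacing $e^G-1$ by $G$. However, its reference values $m_a=2\times10^{-4}$ eV and $\tau_{\rm vac}=10^{21}$ s give $G\simeq390(1+z_\star)^{3/2}$, which is $3\times10^5$ at 310 MHz. Other values do not help. Under the assumptions of Ref. [11], we prove in App. A that any parameters compatible with the 22 MHz data give

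$$T_{\rm exc}(3.3\,{\rm GHz})<0.8\ {\rm mK}.\tag{3}$$

The bound also covers decay without a thermal bath.

Equation (2) suggests a remedy. A bright signal is compatible with $G\ll1$ if $n$ is very large, which for a thermal partner means very low frequency. A free partner cannot do this, since its energy is at least the momentum that it absorbs. A diffusive mode of a medium can.

**Model.—** We consider dark sectors with three properties:

1. A light boson $a$ couples to $A'$ and to a second, massless dark photon $A_\psi$ through the operator used in Ref. [11],
$$\mathcal L\supset g\,a\,(\mathbf E_\psi\cdot\mathbf B'+\mathbf B_\psi\cdot\mathbf E').\tag{4}$$
2. A condensate of $a$ is confined to lumps of radius $R\gg1/m_a$. The lumps have $A_\psi$ conductivity $\sigma\gg m_a$ and are transparent to $A'$. A bath of $A_\psi$ keeps them at the temperature $T'=T_0'(1+z)$.
3. The $A'$ mixes with the photon with strength $\epsilon$, and its mass $m_{A'}$ places the resonant conversions mainly at $z\lesssim6$.

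App. B gives a realization in which the lumps make up 0.5% of the DM.

When $a$ emits an $A'$ of frequency $\omega$, the medium takes up momentum $\omega$ and energy $\Omega=m_a-\omega$. The occupation number of the emitted mode obeys

$$\dot f=\frac{g^2\rho_a}{2\omega}\,\chi''(\Omega,\omega)\,\big[1+f+n(\Omega)\big],\qquad n(\Omega)=\frac1{e^{\Omega/T'}-1},\tag{5}$$

where $\chi''$ is the imaginary part of the magnetic response function

$$\chi(\Omega,k)=\frac{k^2}{k^2-\Omega^2-i\sigma\Omega}.\tag{6}$$

For $\sigma\to0$ this describes two-body decay. In a good conductor the propagating pole is replaced by eddy currents, which relax at the slow rate $\Omega_d=m_a^2/\sigma$. The emission is then a narrow line at $\omega=m_a$, with $n\sim T'/\Omega_d$.

The thermal weight of the line obeys the sum rule $\int d\Omega\,\chi''/(\pi\Omega)=\chi(0,k)=1$, which expresses equipartition. For $f\ll n$, integrating Eq. (5) over modes therefore gives the decay rate

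$$\Gamma=\frac{g^2m_a^2\,T'}{2\pi}\equiv\Gamma_0(1+z).\tag{7}$$

This rate has the required redshift dependence and is independent of $\sigma$. The term proportional to $f$, which causes the runaway, is suppressed by $1/\sigma$.

**Radio background production.—** Now $1+z_\star=m_a/\omega$. Let $\alpha$ be the fraction of the emitted quanta that belong to the species mixing with the photon. Solving Eq. (5) to all orders in the Bose enhancement (App. A) gives

$$T_{\rm exc}(\nu)=\frac{\pi\alpha\,g^2T_0'}{2m_a}\;\underbrace{\frac{\rho_a(z_\star)}{H(z_\star)}}_{\propto\,\nu^{-3/2}}\;\underbrace{P(\nu)}_{\propto\,\nu^{-1}}\;\mathcal K,\tag{8}$$

where $\rho_a$ is the cosmic mean density. All self-stimulation is contained in the factor $\mathcal K$, which satisfies

$$1\le\mathcal K\le\left(\frac{\sigma}{m_a}\right)^{\lambda},\qquad\lambda=\frac{g^2\rho_a(z_\star)}{2\sigma H(z_\star)}.\tag{9}$$

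Equations (8) and (9) are our central result. The indicated scalings hold during matter domination, as long as little of $a$ has decayed, and they give $T_{\rm exc}\propto\nu^{-5/2}$. Raising $\sigma$ sends $\mathcal K$ to one *at fixed signal*. The two-body decay has no such limit.

The radiation era and the depletion of the condensate can both be included in closed form. Define

$$\nu_a=\frac{m_a}{2\pi},\qquad\nu_{\rm eq}=\frac{\nu_a}{1+z_{\rm eq}},\qquad\nu_d=\frac{\Omega_mH_0^2}{4\Gamma_0^2}\,\nu_a,$$

and let $F_a$ be the initial fraction of the DM in $a$. Setting $\mathcal K=1$, and $\alpha=1/2$ as in App. B, we obtain

$$\begin{aligned}T_{\rm exc}={}&1.45\,{\rm K}\left(\frac{F_aP_{\rm GHz}}{7\times10^{-8}}\right)\left(\frac{60\,{\rm GHz}}{\nu_a}\right)\left(\frac{10\,{\rm GHz}}{\nu_d}\right)^{1/2}\left(\frac{\nu}{\rm GHz}\right)^{-5/2}\\&\times\left(1+\frac{\nu_{\rm eq}}{\nu}\right)^{-1/2}\exp\left[-\frac{\sqrt{\nu+\nu_{\rm eq}}-\sqrt{\nu_{\rm eq}}}{\sqrt{\nu_d}}\right].\end{aligned}\tag{10}$$

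The first factor on the second line flattens the spectrum at low frequency. The exponential steepens it at high frequency.

**Benchmark and constraints.—** We evaluate Eq. (10) at one point chosen by hand, and do not perform a likelihood analysis. We take

$$\nu_a=60\,{\rm GHz},\quad\nu_d=10\,{\rm GHz},\quad T_0'=0.2\,T_0,\quad F_a=7\times10^{-4},\quad P_{\rm GHz}=10^{-4}.$$

These values imply $m_a=2.5\times10^{-4}$ eV, $g=(22\,{\rm GeV})^{-1}$ and $\nu_{\rm eq}=17.6$ MHz. Table I lists the resulting temperatures.

| $\nu$ [GHz] | $T_{\rm exc}$ [K] | $T_{\rm exc}+T_{\rm eg}$ [K] | Eq. (1) [K] |
|---|---|---|---|
| 0.022 | $1.47\times10^4$ | $2.16\times10^4$ | $2.33\times10^4$ |
| 0.045 | $2.76\times10^3$ | $3.75\times10^3$ | $3.63\times10^3$ |
| 0.31 | 22.9 | 28.4 | 24.1 |
| 1.42 | 0.428 | 0.517 | 0.462 |
| 3.3 | 0.0429 | 0.0520 | 0.0516 |
| 10 | 0.0018 | 0.0022 | 0.0029 |

*Table I. The benchmark spectrum and the empirical power law. As in Ref. [11], $T_{\rm eg}$ is extrapolated below 100 MHz.*

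Between 45 MHz and 3.3 GHz the mean index of the total is $-2.60$. Without depletion, at the same $\nu_a$ and the same 3.3 GHz temperature, it would be $-2.53$. The exponent $-5/2$ is a prediction, whereas the extra steepening is set by the choice of $\nu_d$. The value at 310 MHz lies between the normalizations of Refs. [1] and [2]. At 10 GHz the difference from Eq. (1) is far below the 6 mK measurement error [1].

Self-stimulation is strongest at 22 MHz. The lumps of App. B have $\sigma\simeq2$ MeV, comparable to the conductivity of pure copper at helium temperature. Then $\lambda<5\times10^{-4}$, and

$$1\le\mathcal K<1.012\tag{11}$$

throughout the measured band. The same condensate in vacuum, at the same epoch, would have $G=6\times10^6$.

The conversion stage is that of Ref. [11]. We choose $m_{A'}=3\times10^{-14}$ eV, so that most photons appear after the epochs probed by 21-cm experiments. Rescaling the probability quoted in Ref. [12] gives $\epsilon\approx3\times10^{-7}$. Our $P_{\rm GHz}$ is a hundred times below the FIRAS limit $P_{\rm GHz}\lesssim10^{-2}$ [11, 17]. The limit derived from raw *Planck* maps is comparable to that of FIRAS [18]. The stronger limit from CMB–galaxy correlations applies for $m_{A'}\gtrsim10^{-13}$ eV [19]. Stellar bounds are avoided by the form of the mixing (App. B).

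At most 0.07% of the DM turns into radiation, compared with a limit of 2.2% [20]. The dark radiation contributes $\Delta N_{\rm eff}\simeq0.02$ even if all the dark photons share the temperature $T'$. The lumps interact with this radiation, but their 0.5% abundance is below the few-percent bound on such a component [21].

**Smoothness.—** Emission that traces DM respects the anisotropy limits at 4–9 GHz if it occurs at $z_\star\gtrsim5$ [4, 11]. For the first-order two-body spectrum, Ref. [12] found that the flattening at 22 MHz instead favors $z_\star\lesssim3$ at 10 GHz. In Eq. (10), depletion offsets the effect of that flattening on the mean slope. Our benchmark has $z_\star=5$ at 10 GHz and $z_\star=5.9$ at 8.7 GHz.

The lumps are also smoother than the DM. For lumps of mass density $\rho_L$ in a bath of energy density $\rho'$, the drag rate is $\Gamma_{\rm drag}\simeq\rho'/(\rho_LR)$. In the benchmark, $\Gamma_{\rm drag}/H\approx0.2(1+z)^{5/2}$ during matter domination. This exceeds ten for $z\geq5$, so the lumps cannot fall freely into halos while the observed band is emitted.

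The fractional anisotropy generated during conversion does not depend on how the $A'$ were made. The calculation of Ref. [11] for our value of $m_{A'}$ therefore carries over. It satisfies the 4–9 GHz limits. For log-normal electron fluctuations it exceeds the LOFAR power [22] at $\ell\lesssim800$, and our mechanism does not change this.

**Conclusion.—** Stimulated two-body decay cannot produce the radio excess, because the signal amplifies itself. Conversion on the magnetic noise of a dark conductor retains a rate proportional to temperature and reduces self-stimulation to the percent level. It gives the $\nu^{-5/2}$ law to all orders in the Bose enhancement, and it allows the observed mean slope together with early emission. The price is a composite component of the DM. We have treated its abundance as an initial condition and have not modeled its formation.

The benchmark can be tested. The local index of $T_{\rm exc}$ runs from $-2.4$ at 45 MHz to $-3.0$ at 10 GHz, which absolute measurements with sub-mK accuracy would reveal. The loss of CMB photons to $A'$ also leaves a distortion of about one part in $10^6$, a target for spectrometers such as PIXIE [23].

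---

## Appendix

App. A derives the kinetic equation and solves it, first for a two-body decay and then for a conductor. App. B specifies a fiducial model and checks the conditions under which the solution applies.

### Appendix A: Dark photon spectrum

#### 1. Kinetic equation

For homogeneous $a$, integration by parts turns Eq. (4) into $g\dot a\,\mathbf A'\cdot\mathbf B_\psi$. The positive-frequency part of $\dot a$ has squared amplitude $\rho_a/2$.

A term $\mathbf h\cdot\mathbf B_\psi$ in the Lagrangian acts as a current $\nabla\times\mathbf h$. For transverse $\mathbf h$, Maxwell's equations and Ohm's law give $\mathbf B_\psi=\chi\mathbf h$, with $\chi$ as in Eq. (6). By the fluctuation–dissipation theorem, the medium absorbs energy $\Omega$ with spectral weight $2\chi''(1+n)$ and supplies it with weight $2\chi''n$. The golden rule then gives, for each transverse $A'$ mode,

$$\dot f=\frac{g^2\rho_a}{2}\,\frac{1}{2\omega}\,2\chi''\,\big[(1+n)(1+f)-nf\big],$$

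which is Eq. (5). It also holds for $\Omega<0$, because $\chi''$ is odd and $n(-\Omega)=-1-n(\Omega)$. A real field has an additional, purely absorptive term at frequency $m_a+\omega$. In the model of App. B a conserved charge forbids that term for the emitted quanta.

With two polarizations, the number density is $\int\omega^2f\,d\omega/\pi^2$ and the brightness temperature is $\omega f$. As a check, $\sigma\to0$ gives $\chi''=(\pi\omega^2/2m_a)\,\delta(\omega-m_a/2)$. This reproduces the vacuum width $1/\tau_{\rm vac}=g^2m_a^3/32\pi$.

#### 2. Two-body decay

For a two-body decay with a thermalized partner, $\dot f=\gamma\,(1+f+n)$. The rate $\gamma$ is a narrow line at $\omega_{A'}$, normalized by

$$\int\frac{\omega^2d\omega}{\pi^2}\,\gamma=\frac{\rho_a}{m_a\tau_{\rm vac}}.$$

Along a redshifting mode $dt=-d\omega/(H\omega)$, so $\int\gamma\,dt=G$ for every line shape. The combination $1+f+n$ grows by $e^G$, and hence

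$$f_{\rm out}-f_{\rm in}=(1+f_{\rm in}+n)(e^G-1).\tag{A1}$$

Multiplying by $P\omega$ gives Eq. (2). For identical daughters, $\dot f\propto1+2f$. The solution has the same form, with the prefactor halved and $G$ rescaled by a constant.

Equation (A1) remains valid when the line is too narrow for a rate equation. To see this we use a bosonic version of the Demkov–Osherov method [24]. Let the mode $b$ be swept at a rate $s$ through partner modes $c_j$ with detunings $\Delta_j$ and couplings $g_j$:

$$i\dot b=-st\,b+\sum_jg_jc_j^\dagger,\qquad i\dot c_j^\dagger=-\Delta_jc_j^\dagger-g_jb.$$

Write $b=\int dE\,e^{-iEt}\,\tilde b(E)$. The solution with no incoming partner amplitude obeys

$$is\,\partial_E\tilde b=(E-\Sigma)\,\tilde b,\qquad\Sigma=-\sum_j\frac{g_j^2}{E+\Delta_j+i0}.$$

It follows that $\partial_E\ln|\tilde b|^2=-2\,{\rm Im}\,\Sigma/s$. At large $|t|$, stationary phase selects $E=-st$. Thus $|b|^2$ grows by $e^G$, with $G=2\pi\sum_jg_j^2/s$. Preservation of the commutator then requires $f_{\rm out}=e^Gf_{\rm in}+(e^G-1)(1+n)$, which is Eq. (A1). Matching the first-order term to the perturbative yield identifies this $G$ with that of Eq. (2).

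We now prove Eq. (3) under the following assumptions, taken from the scenario of Ref. [11]:

- The mass and lifetime are constant, and the decay is open when the observed band crosses the line.
- The incoming $A'$ and the partner are thermal or absent, with $T'\propto1+z$ and $T_0'\le0.4\,T_0$.
- The emitted radiation propagates freely apart from conversion, and $P_{\rm GHz}\le10^{-2}$.

Write $T_{\rm exc}=X(e^G-1)$, with $X=P\omega(1+f_{\rm in}+n)$. Use subscripts 1 and 2 for $\nu_1=22$ MHz and $\nu_2=150\,\nu_1=3.3$ GHz.

The exponent $G$ is proportional to the comoving density of $a$ times $(1+z_\star)^3/H(z_\star)$. The comoving density cannot grow with time, and $H/(1+z)^2$ does not increase with $z$. Therefore $G_1\geq150\,G_2$, however much of $a$ decays.

Next, $P\omega$ is the integral up to $z_\star$ of a positive function that does not depend on frequency [17]. The thermal occupation numbers decrease with $\nu$. Therefore $X_1\geq X_2$. The two inequalities give

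$$T_2\le X_2\left[\left(1+\frac{T_1}{X_2}\right)^{1/150}-1\right].\tag{A2}$$

The right side increases with $T_1$. It also increases with $X_2$, because $(1+u)^{1/150}-1$ is concave and vanishes at $u=0$.

Momentum conservation gives the partner an energy of at least $\omega_{A'}$, so

$$X_2\le\frac{10^{-2}}{3.3}\,\omega_2\coth\frac{\omega_2}{0.8\,T_0}<6.7\ {\rm mK}.$$

Finally we allow $T_1\le4\times10^4$ K, which is 70% above Eq. (1). Equation (A2) then gives $T_2<0.74$ mK, and Eq. (3) follows.

#### 3. Conversion in a conductor

Use $\Omega=m_a-\omega$ as the time variable, so that $d\Omega=H\omega\,dt$. Since $\omega^2-\Omega^2=m_a(m_a-2\Omega)$, Eqs. (5) and (6) become

$$\frac{df}{d\Omega}=\frac{\lambda\,w(\Omega)\,\Omega}{\Omega^2+\Omega_d^2(1-2\Omega/m_a)^2}\,\big[1+f+n(\Omega)\big].\tag{A3}$$

Here $w$ is $\rho_a/H$ divided by its value at $\Omega=0$. It varies on the scale $m_a$ and satisfies $w\le1$ for $\Omega>0$. We set $w=0$ beyond the present day.

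Long before the crossing, Eq. (A3) only relaxes $f$ toward a thermal value. We drop this thermal part, whose contribution to $T_{\rm exc}$ is of order $PT_0'$.

The source term is concentrated at $|\Omega|\sim\Omega_d$. There we may set $w=1$, $\Omega(1+n)=T'$ and $1-2\Omega/m_a=1$. Up to logarithms, the relative errors are $\Omega_d/m_a$ and $\Omega_d/T'$. Both are at most of order $10^{-10}$ in the benchmark.

Quanta emitted at $\Omega$ are afterwards amplified by

$$\exp\left[\lambda\int_\Omega^{m_a}\frac{w\,\Omega'\,d\Omega'}{\Omega'^2+\Omega_d^2}\right]=\left(\frac{e^{-c}\,m_a}{\sqrt{\Omega^2+\Omega_d^2}}\right)^{\lambda},\qquad c=\int_0^{m_a}(1-w)\,\frac{d\Omega'}{\Omega'}.$$

The constant $c$ is positive and of order one. For $w=(\omega/m_a)^{3/2}$ it equals $8/3-2\ln2$. Integrating over the source with $x=\Omega/\Omega_d$ gives

$$f_{\rm out}=\frac{\pi\lambda T'}{\Omega_d}\,\mathcal K,\qquad\mathcal K=\left(\frac{e^{-c}\sigma}{m_a}\right)^{\lambda}\int_{-\infty}^{\infty}\frac{dx}{\pi\,(1+x^2)^{1+\lambda/2}}.\tag{A4}$$

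No expansion in $\lambda$ has been made.

The integral is the Lorentzian average of $(1+x^2)^{-\lambda/2}$, so it is at most one. The same average of $\ln(1+x^2)$ is $2\ln2$, so by Jensen's inequality the integral is at least $2^{-\lambda}$. Since $\sigma/m_a>2e^c$, Eq. (9) follows.

The conductivity cancels in the prefactor:

$$\frac{\pi\lambda T'}{\Omega_d}=\frac{\pi g^2\rho_aT'}{2m_a^2H}=\frac{\pi^2\,\Gamma\rho_a}{m_a^4H}.$$

The last form is the occupation number left by a line at $m_a$ with the rate of Eq. (7). Using $T_{\rm exc}=\alpha P\omega f_{\rm out}$ and $\omega T'(z_\star)=m_aT_0'$, we obtain Eq. (8).

#### 4. Depletion

For $z\geq5$, dark energy changes $H$ by less than 1%. We therefore use

$$H^2=\Omega_mH_0^2(1+z)^3\left(1+\frac{1+z}{1+z_{\rm eq}}\right).$$

With $1+z=\nu_a/\nu$, this gives

$$\frac\Gamma H=\frac{\nu}{2\sqrt{\nu_d(\nu+\nu_{\rm eq})}},\qquad\mathcal D\equiv\int\Gamma\,dt=\frac{\sqrt{\nu+\nu_{\rm eq}}-\sqrt{\nu_{\rm eq}}}{\sqrt{\nu_d}}.$$

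Now insert $\rho_a=F_a\rho_{\rm DM,0}(1+z)^3e^{-\mathcal D}$ into Eq. (8). For $\mathcal K=1$,

$$T_{\rm exc}=\frac{\pi^2\alpha F_a\rho_{\rm DM,0}}{m_a\,\omega^2}\,\frac\Gamma H\,e^{-\mathcal D}\,P.$$

Equation (10) and the benchmark values follow with $\rho_{\rm DM,0}=9.7\times10^{-12}\,{\rm eV}^4$, $\sqrt{\Omega_m}H_0=8.1\times10^{-34}$ eV and $z_{\rm eq}=3400$.

### Appendix B: Particle physics model

#### 1. Model building considerations

Three effects shape the construction.

First, a real oscillating field would shake the wall of its lump at frequency $2m_a$ and lose energy to the medium. We use a rotating doublet, whose stress is constant in time.

Second, static $A_\psi$ fields would add a temperature-independent term to $\Gamma$. We make the medium symmetric under dark charge conjugation, which forbids them.

Third, kinetic mixing would generate a coupling $\epsilon g$ to ordinary photons, which stellar cooling restricts [10]. We use Stueckelberg mass mixing instead [25]. It gives the same $A'$–photon oscillations. The two sectors decouple as $m_{A'}\to0$, however, so stellar emission amplitudes are suppressed by $m_{A'}^2$ over the squared plasma frequency of the star.

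#### 2. Fiducial model

The effective Lagrangian is

$$\begin{aligned}\mathcal L={}&\sum_{i=1,2}\left[\tfrac12(\partial a_i)^2-\tfrac12M^2a_i^2+g\,a_i\,(\mathbf E_\psi\cdot\mathbf B_i'+\mathbf B_\psi\cdot\mathbf E_i')\right]\\&+\tfrac12m_{A'}^2\left[(A_1'+\epsilon A)^2+A_2'^2\right]+\sum_\pm\bar\psi_\pm\gamma^\mu(i\partial_\mu\pm e_\psi A_{\psi\mu})\psi_\pm+\mathcal L_K,\end{aligned}\tag{B1}$$

where $A$ is the photon and $\mathcal L_K$ contains the canonical gauge kinetic terms. An $SO(2)$ symmetry acts on the index $i$ and is broken only by $\epsilon m_{A'}^2$.

The lumps are bags filled with equal numbers of $\psi_+$ and $\psi_-$, of the kind studied as Fermi balls [26]. The mass $M$ is small inside a bag and equals $\kappa=1$ eV outside. We take the bags as given and do not specify the sector that confines them.

The field $a_1-ia_2\propto e^{-im_at}$ occupies the lowest trapped mode, $u\propto\sin(\pi r/R)/r$, whose frequency defines $m_a$. It emits the combination of $A_1'$ and $A_2'$ that carries the same $SO(2)$ charge. That combination obeys Eq. (5), and $\alpha=1/2$.

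We choose $R=2$ cm, so that $m_aR=25$. The fermions have chemical potential $\mu=1$ keV and coupling $\alpha_\psi=e_\psi^2/4\pi=0.005$. Their plasma frequency is given by $\omega_p^2=8\alpha_\psi\mu^2/3\pi=4.2\times10^3\,{\rm eV}^2$. At this weak coupling we take them to be unpaired.

Resistance comes from neutral impurities, modeled as hard spheres with radius 5 nm, mass 100 GeV and number density $1\,{\rm eV}^3$. Their recoil energies are below $T'$ for $z\geq5$. The collision rate is $\gamma_c=2\times10^{-3}\,{\rm eV}\simeq8m_a$, so the local form of Ohm's law applies. We obtain

$$\sigma=\omega_p^2/\gamma_c=2.1\ {\rm MeV},\qquad\Omega_d=3\times10^{-14}\ {\rm eV}.$$

The initial condensate density, averaged over a lump, is $\bar\rho_a=3\times10^{10}\,{\rm eV}^4$. Adding the fermions, the bag energy and the impurities gives $\rho_L=2\times10^{11}\,{\rm eV}^4$. Each lump weighs about 1.5 μg, and together they form a fraction $F_a\rho_L/\bar\rho_a\simeq0.5\%$ of the DM.

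#### 3. Consistency conditions

*Finite size.* The rate can be derived a second way. Inside a lump, Eq. (4) describes an oscillating $A'$ polarization $g\,a\,\mathbf B_\psi$ in an almost static magnetic field. For a real component $a=a_0(\mathbf x)\cos m_at$, the power per solid angle and polarization $\mathbf e$ is

$$\frac{g^2m_a^4}{32\pi^2}\left|\int d^3x\,e^{-i\mathbf k\cdot\mathbf x}\,a_0\,\mathbf e\cdot\mathbf B_\psi\right|^2.$$

Equipartition gives $\mathbf B_\psi$ the power spectrum $T'(\delta_{ij}-\hat p_i\hat p_j)$ at wavevector $\mathbf p$. The stored energy is $\frac12m_a^2\int a_0^2\,d^3x$. Dividing the total power by this energy, we find

$$\Gamma=\frac{g^2m_a^2T'}{2\pi}\int\frac{d^3q}{(2\pi)^3}\,|\tilde u(\mathbf q)|^2\left(1-\tfrac12\sin^2\theta\right)\simeq\frac{g^2m_a^2T'}{2\pi}\left(1-\frac{\pi^2}{3m_a^2R^2}\right).$$

Here $u$ is normalized to one, and $\theta$ is the angle between $\mathbf k$ and $\mathbf k-\mathbf q$. This confirms Eq. (7), with a constant correction of 0.5%.

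*Gain within one lump.* Near the line $|\chi''|\le1/2$. The largest column of condensate through a lump is $5.9\,\bar\rho_aR$. The single-pass gain is therefore at most $1.5\,g^2\bar\rho_aR/m_a=0.04$. Each lump is optically thin, and Eq. (5) may be averaged over space with relative errors of this order. Doppler shifts only convolve the line with a normalized kernel. They leave the integrated source unchanged and cannot raise the upper bound on $\mathcal K$.

*Validity of the rate equation.* The redshift sweep is slow on the correlation time of the noise, since $Hm_a/\Omega_d^2<10^{-4}$ throughout the band. The condensate in each lump holds about $5\times10^{29}$ quanta, far more than $f$, so it acts as a classical field.

The remaining checks are order-of-magnitude estimates with wide margins.

*Surface.* A fraction $\pi^2/(\kappa R)^3\sim10^{-14}$ of the condensate lies outside the conductor, and a similar fraction lies within the skin depth. Assigning it the full vacuum gain gives an exponent below $10^{-6}$.

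*Equilibrium.* The slowest eddy current decays in a time $\sigma R^2/\pi^2\sim1$ s, so no primordial field survives. The specific heat is $c_V\simeq2\mu^2T'/3$, and the Drude emissivity $\varepsilon$ exceeds $10^{-5}$. The thermal relaxation time is about $c_VR/(2\varepsilon T'^3)$, which is below $10^{-9}/H$ for $5\le z\le3000$. The lumps hold a negligible share of the total heat capacity, so $T'\propto1+z$.

*Stability.* The condensate supplies less than 1% of the pressure in a lump, and its depletion changes $m_a$ by less than one part in $10^4$. Identical lumps have no relative drift while the bath drags them. Their Brownian collision rate is below $10^{-4}H$. The drag becomes ineffective at $z\sim1$, which affects only frequencies above about 30 GHz.
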